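\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A transmission problem with arbitrary regions]{A transmission problem with arbitrary regions: well-posedness in the plane and its failure in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem given by the eikonal equation on a set $E\subseteq\W$ and the Poisson equation on its complement. In the plane it has a canonical solution for every measurable $E$: the lower and upper Perron solutions coincide, and the vanishing viscosity approximations converge uniformly. In every dimension $n\geq3$ both statements fail for some open set. In the plane we also obtain uniqueness of viscosity solutions across continuous graphs, and the envelope formulas for the games in which a player chooses $E$.
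\end{abstract}

\subjclass{35D40, 35B51, 35F21, 35R05, 49L25}
\keywords{Discontinuous dynamics, transmission problems, vanishing viscosity, Perron's method, gradient constraints}

\maketitle

\section{Introduction}

Let $\W\subseteq\R^n$ be a bounded domain with smooth boundary, and let $E\subseteq\W$. A particle has to leave $\W$ as early as possible. It can be steered at unit speed while it is in $E$, and it performs a Brownian motion everywhere else. In terms of the operators
\[
Hu:=|Du|-1,\qquad Lu:=-\tfrac12\Delta u-1,
\]
the least expected exit time should solve
\begin{equation}\label{eq:main}
\begin{cases}
Hu=0\text{ in }E,\\
Lu=0\text{ in }\W\setminus E,\\
u=0\text{ on }\p\W.
\end{cases}
\end{equation}

Chang-Lara \cite{CL} introduced this problem and proved uniqueness of viscosity solutions when a hyperplane separates the two regions. One of his motivations was a game from \cite{CP} in which an opponent chooses the regions. Nothing forces the opponent to choose regular sets, and \cite[Section 1.4]{CL} asks whether the solution of \eqref{eq:main} is well defined for a general choice. We show that the answer depends on the dimension.

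For a general set the question needs a precise meaning. The viscosity formulation only asks that one of the two equations holds on $\p E$. If $\p E$ covers $\W$, it retains no information about $E$ at all. There are two classical ways to proceed.

The first is to leave a small amount of noise in $E$. Given $\e\in(0,1)$, let $u_E^\e$ solve
\begin{equation}\label{eq:visc}
\begin{cases}
(1-\e)Hu+\e Lu=0\text{ a.e. in }E,\\
Lu=0\text{ a.e. in }\W\setminus E,\\
u=0\text{ on }\p\W.
\end{cases}
\end{equation}
This problem is uniquely solvable for every measurable $E$. It is the Bellman equation \cite{Kr} for the exit time of
\[
d\gamma=(1-\e)\one_E(\gamma)v\,dt+\big(\sqrt\e\,\one_E(\gamma)+\one_{\W\setminus E}(\gamma)\big)dW_t,\qquad |v|\leq1.
\]
One then asks whether $u^\e_E$ has a limit as $\e\to0$.

The second is the method of Perron. Let $\underline u_E$ be the supremum of the almost everywhere sub-solutions of \eqref{eq:main}, and let $\overline u_E$ be the infimum of the almost everywhere super-solutions. As usual for first-order equations, a one-sided bound on the Laplacian excludes the wrong corners (Definition \ref{def:lower}). One then asks whether $\underline u_E=\overline u_E$. In any dimension the two questions are related by
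\begin{equation}\label{eq:chain}
\underline u_E\leq\liminf_{\e\to0}u^\e_E\leq\limsup_{\e\to0}u^\e_E\leq\overline u_E.
\end{equation}

\subsection{Main results}

Our main result is Theorem \ref{thm:main}: \emph{if $n=2$, then for every measurable $E\subseteq\W$ the four functions in \eqref{eq:chain} coincide.} Their common value $u_E$ satisfies a H\"older estimate independent of $E$, and the convergence is uniform. The limit is unchanged if the viscosity vanishes at different rates at different points. It is also the limit of the solutions for any approximation of $E$ from the inside, like Wiener's generalized solution of the Dirichlet problem \cite{Wi}.

The restriction on the dimension is necessary. By Theorem \ref{thm:counter}, \emph{for every $n\geq3$ there is an open subset $E$ of a ball, with $|\p E|=0$, such that $u_E^\e$ diverges at every point of an open set.}

There are two further results in the plane. Theorem \ref{thm:comp} is a comparison principle for the viscosity solutions of \cite{CL} when the interface is locally the graph of a function which is merely continuous. In that case $u_E$ is the only viscosity solution. Corollary \ref{cor:game} shows that $\sup_Eu_E$ and $\inf_Eu_E$ are the solutions of the gradient constrained problems
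\begin{equation}\label{eq:gc}
\min(Hu,Lu)=0\qquad\text{and}\qquad\max(Hu,Lu)=0
\end{equation}
with zero boundary values. These are the envelope formulas proposed in \cite[Section 1.4]{CL}, with the extrema read as a supremum and an infimum. Already on an interval the supremum need not be attained \cite[Example 3]{CP}.

\subsection{Related work}

The closest work is \cite{CL}. It allows more general operators than ours, in any dimension. It proves existence for Lipschitz regions and a comparison principle for flat interfaces. The second problem in \eqref{eq:gc} goes back to Evans \cite{Ev}, whose penalization we use in a two-sided form. The first one was studied by Chang-Lara and Pimentel \cite{CP}.

Hamilton-Jacobi equations which jump across smooth hypersurfaces or stratifications have an extensive theory, presented in the book of Barles and Chasseigne \cite{BC}. For second-order problems with an interface condition see \cite{IN,Er}. These works use the geometry of the interface in an essential way. For purely first-order equations, measurable dependence on the position was treated with metric methods by Camilli and Siconolfi \cite{CS}.

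Our dichotomy resembles the one for uniformly elliptic linear equations with measurable coefficients. There the limit of the regularized problems is unique in the plane, by the $W^{2,2}$ estimate of Bernstein and Talenti \cite{Ta}. It is not unique for $n\geq3$, by the examples of Nadirashvili \cite{Na} and Safonov \cite{Sa}. We borrow the identity behind that estimate. The estimate itself fails for \eqref{eq:visc} as $\e\to0$, since the limits have corners. Our counterexample has a different mechanism, as the diffusion is always isotropic.

The idea that a planar gradient cannot cross a region where the equation is elliptic is due to De Silva and Savin \cite{DS}. See also Santambrogio and Vespri \cite{SV}, Lacombe and Lamy \cite{LL}, and Lacombe \cite{La}. These are regularity results, and they rely on the equation satisfied by the derivatives. Our equation cannot be differentiated, and we replace this tool with a computation of the degree. The use of a level curve in our H\"older estimate is a classical planar device, as in \cite{Se}.

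\subsection{Main ideas}

This discussion is informal and is not used in the proofs.

\subsubsection{An example in one dimension}

Let $\W=(-1,1)$. For $E=\emptyset$ the solution is $1-x^2$. For $E=(-s,s)$ it is $1-|x|+(1-s)^2-(|x|-s)_+^2$. As $s$ grows from $0$ to $1$, the value at the origin jumps from $1$ to $2$ and then decreases back to $1$. Hence $u_E$ is not monotone in $E$, and it is not continuous with respect to the measure of $E$. A very thin eikonal region can be an expensive wall, and in higher dimensions it can also be a useful road.

\subsubsection{Two monotone regimes}

We can write \eqref{eq:visc} as $Lu+t\one_EHu=0$, with $t\to\infty$. If $|Du|\geq1$ everywhere, then $u$ is a super-solution for all larger $t$. If $|Du|\leq1$ everywhere, it is a sub-solution. Each regime alone is monotone, and the difficulty is that they may alternate at arbitrarily small scales.

We separate them by switching off the penalization where $1<|Du|<1+\eta$. This gap is harmless, because dividing by $1+\eta$ closes it. In the gap $u$ solves the Poisson equation regardless of $E$, so in the plane $Du+x$ is anti-holomorphic there. The energy of this map is then controlled by a degree, which can be read from $\p\W$. It follows that near each point only one regime survives in the limit.

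\subsubsection{Higher dimensions}

For $n\geq3$ we build a thin road out of many small Brownian chambers connected by wires. The random motion inside a chamber helps the controller. Adding thin eikonal walls to the chambers makes the road slower by a fixed factor. A much thinner road next to it restores the original speed, and we continue alternately. As $\e$ decreases the particle detects these structures one at a time, so the exit time oscillates.

\subsection{Further questions}

We only treat the model operators and zero boundary values, which is the setting of the question in \cite{CL}. We do not know the best H\"older exponent in Theorem \ref{thm:main}, or whether Theorem \ref{thm:comp} extends to every Jordan curve. We obtain $u_E$ as a limit of values of control problems with vanishing noise in $E$. We do not construct an optimal process for $\e=0$.

\subsection{Organization of the paper}

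Section \ref{sec:pre} contains the definitions and the facts valid in all dimensions. Section \ref{sec:sep} proves the separation of the two regimes. The main theorem and the envelope formulas are in Section \ref{sec:main}, the comparison principle is in Section \ref{sec:comp}, and the counterexample is in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $\alpha_\pm=\max(\pm\alpha,0)$, $|A|$ for the Lebesgue measure of a set, and $|M|$ for the Frobenius norm of a matrix. A \emph{weight} is a non-negative function in $L^\infty(\W)$. Differential inequalities are understood in the sense of distributions unless the viscosity sense is specified.

\subsection{Penalized problems}

Given weights $a,b$ and $\eta\in[0,1]$, let
\[
\cP^\eta_{a,b}u:=Lu+a(Hu-\eta)_+-b(Hu)_-.
\]

\begin{lemma}\label{lem:pen}
If $U\subseteq\W$ is open and $w,v\in C(\overline U)\cap H^1_{loc}(U)$ satisfy $\cP^\eta_{a,b}w\leq0\leq\cP^\eta_{a,b}v$, then $w-v$ attains its maximum on $\p U$.

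The problem $\cP^\eta_{a,b}u=0$ in $\W$, $u=0$ on $\p\W$, has a unique solution $u^\eta[a,b]$, which belongs to $W^{2,q}(\W)$ for all $q<\infty$. It is non-increasing in $a$, and non-decreasing in $b$ and $\eta$. If uniformly bounded weights converge in $L^1$, the solutions converge uniformly.
\end{lemma}

\begin{proof}
The difference satisfies $-\Delta(w-v)\leq\beta\cdot D(w-v)$ for a bounded field $\beta$, so the weak maximum principle \cite[Theorem 8.1]{GT} applies. This also gives uniqueness and monotonicity.

The penalization can be written as $-b+\beta\cdot Du$ with $|\beta|\leq a+b$. The Aleksandrov and Calder\'on-Zygmund estimates \cite[Theorems 9.1 and 9.13]{GT} give an a priori bound in $W^{2,q}$ in terms of $\|a+b\|_{L^\infty}$. Existence follows from the Leray-Schauder theorem \cite[Theorem 11.3]{GT}. The last claim follows from compactness in $C^1(\overline\W)$ and uniqueness.
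\end{proof}

We omit $\eta$ when it is zero. Thus $u^\e_E=u[t\one_E,t\one_E]$ with $t=(1-\e)/\e$. Whatever the weights are, $u=u^\eta[a,b]$ belongs to $C^1(\overline\W)$ and satisfies
\begin{equation}\label{eq:signs}
Lu\leq0\text{ a.e. in }\{Hu\geq0\},\qquad Lu\geq0\text{ a.e. in }\{Hu\leq\eta\}.
\end{equation}

Let $\varphi$ be of class $C^2$. Then $u-\varphi$ has no local maximum at a point where $H\varphi>0$ and $L\varphi>0$. Indeed, the gradients would agree there, and by \eqref{eq:signs} the difference would be strictly sub-harmonic nearby. Similarly, $u-\varphi$ has no local minimum where $H\varphi<0$ and $L\varphi<0$. In particular, $u$ has no local minimum in $\W$.

If $B_\rho(y)$ is an exterior tangent ball and $A$ is large, then $\varphi=A(\rho^{-n}-|x-y|^{-n})$ satisfies $H\varphi>0$ and $L\varphi>0$ in $\W$. Therefore
\begin{equation}\label{eq:bdry}
0\leq u^\eta[a,b]\leq C\dist(\cdot,\p\W),\qquad C=C(\W).
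\end{equation}

The next lemma passes to the limit in the gradient constraints.

\begin{lemma}\label{lem:grad}
Let $z_k=u^\eta[a_k,b_k]$ converge uniformly to $z$ in an open set $U\subseteq\W$. Assume that $\pm Lz_k\leq C(1+|Dz_k|)$ in $U$, for one choice of the sign and with $C$ independent of $k$. Then $z_k\to z$ in $H^1_{loc}(U)$, and
\[
Hz\leq\eta\text{ a.e. in }U\cap\{a_k\to\infty\},\qquad Hz\geq0\text{ a.e. in }U\cap\{b_k\to\infty\}.
\]
\end{lemma}

\begin{proof}
For a suitable constant $M$, the functions $y_k=M\pm z_k$ are non-negative and uniformly bounded, and $\Delta y_k+C'(1+|Dy_k|)\geq0$. Let $0\leq\zeta\in C^\infty_c(U)$. Testing with $\zeta^2y_k$ bounds $Dz_k$ in $L^2_{loc}$. Testing with $\zeta$ then bounds $\Delta z_k$ in $L^1_{loc}$. For $d=z_k-z_j$ we get
\[
\int\zeta|Dd|^2=\frac12\int d^2\Delta\zeta-\int\zeta d\,\Delta d\to0\qquad\text{as }j,k\to\infty.
\]
Finally, $a_k(Hz_k-\eta)_++b_k(Hz_k)_-=|Lz_k|$ is bounded in $L^1_{loc}$. We conclude by Fatou's lemma, along a subsequence for which $Dz_k\to Dz$ almost everywhere.
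\end{proof}

\subsection{Lower and upper functions}

The one-sided bounds in the following definition play the role of the semi-superharmonicity condition in \cite{Li}.

\begin{definition}\label{def:lower}
Let $E\subseteq\W$ be measurable and let $U\subseteq\W$ be open. A function $w\in C(\overline U)\cap H^1_{loc}(U)$ is a \emph{lower function} for $E$ in $U$ if, for some constant $C$,
\[
Hw\leq0\text{ a.e. in }E\cap U,\qquad Lw\leq C\one_E\text{ in }U.
\]
A function $v$ in the same space is an \emph{upper function} if, for some constant $C$,
\[
Hv\geq0\text{ a.e. in }E\cap U,\qquad Lv\geq-C|Dv|\one_E\text{ in }U.
\]
We let $\underline u_E$ be the supremum of the lower functions in $\W$ with $w\leq0$ on $\p\W$, and $\overline u_E$ the infimum of the upper functions in $\W$ with $v\geq0$ on $\p\W$.
\end{definition}

A sequence of pairs of weights $(a_k,b_k)$ is \emph{admissible} for $E$ if $a_k=b_k=0$ outside $E$, and $a_k,b_k\to\infty$ almost everywhere in $E$.

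\begin{lemma}\label{lem:easy}
Let $w$ be a lower function in $\W$ with $w\leq0$ on $\p\W$, and let $(a_k,b_k)$ be admissible. Then $(w-u[a_k,b_k])_+\to0$ uniformly. Moreover, \eqref{eq:chain} holds.
\end{lemma}

\begin{proof}
Let $Lw\leq C\one_E$ and $s\in(0,1)$. The measure of $N_k=E\cap\{b_k<2C/(1-s)\}$ tends to zero. Hence the solution of $\frac12\Delta\psi_k=C\one_{N_k}$ with zero boundary values tends to zero in $C^1(\overline\W)$. For large $k$, the function $w_k=sw+\psi_k$ satisfies
\[
Lw_k\leq C\one_{E\setminus N_k},\qquad Hw_k\leq-(1-s)/2\text{ a.e. in }E.
\]
So $\cP_{a_k,b_k}w_k\leq0$, and $w_k\leq u[a_k,b_k]$. Letting $k\to\infty$ and then $s\to1$ proves the first claim, and with it the first inequality in \eqref{eq:chain}.

If $v$ is an upper function with $v\geq0$ on $\p\W$, then $\tilde v=v/s$ satisfies $L\tilde v\geq-C|D\tilde v|\one_E$, and $H\tilde v\geq(1-s)|D\tilde v|$ a.e. in $E$. Hence $\tilde v\geq u[t\one_E,t\one_E]$ for $t\geq C/(1-s)$. This gives the last inequality in \eqref{eq:chain}.
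\end{proof}

\subsection{Viscosity solutions}\label{sec:viscosity}

Let $\W_E$ and $\W_B$ be the interiors of $E$ and of $\W\setminus E$, and let $\Gamma=\W\setminus(\W_E\cup\W_B)$. We use the formulation of \cite{CL}, allowing semi-continuous functions.

\begin{definition}\label{def:visc}
A bounded upper semi-continuous function $w$ is a \emph{viscosity sub-solution} of the transmission problem if, in the viscosity sense,
\[
Hw\leq0\text{ in }\W_E,\qquad Lw\leq0\text{ in }\W_B,\qquad\min(Hw,Lw)\leq0\text{ on }\Gamma.
\]
A bounded lower semi-continuous function is a \emph{viscosity super-solution} if it satisfies the opposite inequalities, with the maximum in place of the minimum. A \emph{viscosity solution} is a function with both properties.
\end{definition}

For any measurable $E$, the upper relaxed limit $u^*(x)=\limsup_{\e\to0,\,y\to x}u^\e_E(y)$ is a viscosity sub-solution, and the lower relaxed limit is a super-solution. In $\W_E$ and $\W_B$ the functions $u_E^\e$ are classical solutions, and this is the usual stability \cite[Section 6]{CIL}. On $\Gamma$ it follows by the same stability from the observation after \eqref{eq:signs}.

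We also use the following consequence of the theorem on sums \cite[Theorem 3.2]{CIL}, which we call \emph{strict comparison}. Let $F$ be one of the operators $H$, $L$, $\min(H,L)$, $\max(H,L)$. If $Fw\leq0\leq Fv$ in the viscosity sense in an open set and $s\in(0,1)$, then $sw-v$ has no local maximum there. The required strictness comes from $F(sw)\leq s-1$.

\section{Separation of the two regimes}\label{sec:sep}

From here to the end of Section \ref{sec:comp} we assume that $n=2$. The following result is the key step of the paper. It makes no assumption on the weights.

\begin{theorem}\label{thm:sep}
Let $\eta\in(0,1]$ and $z_k=u^\eta[a_k,b_k]$. After passing to a subsequence, $z_k$ converges uniformly to some $z$, and every $x_0\in\W$ is the center of a disc $B\Subset\W$ in which one of the following alternatives holds:
\begin{enumerate}
\item $Hz_k\leq\eta$ in $B$ for infinitely many $k$.
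\item $z\in H^1(B)$, $Lz\leq0$ in $B$, and $Hz\leq\eta$ a.e. in $B\cap\{a_k\to\infty\}$.
\end{enumerate}
\end{theorem}

The proof needs two estimates which are independent of the weights.

\subsection{Uniform estimates}

The two inequalities in \eqref{eq:signs} hold for different ranges of the gradient. For this reason the H\"older estimate of Imbert and Silvestre \cite{IS} does not apply, and we use the topology of the plane instead.

\begin{lemma}\label{lem:holder}
There are $\alpha\in(0,1)$ and $C$, depending only on $\W$, such that $\|u^\eta[a,b]\|_{C^{0,\alpha}(\overline\W)}\leq C$ for all weights $a,b$ and all $\eta\in[0,1]$.
\end{lemma}

\begin{proof}
Let $u=u^\eta[a,b]$, $x_0\in\W$, $d=\dist(x_0,\p\W)$, and $\omega(r)=\sup_{B_r(x_0)}u-u(x_0)$. We claim that for some $c\in(0,1)$ and $K$,
\begin{equation}\label{eq:decay}
\omega(r)\leq(1-c)\,\omega(10r)+Kr\qquad\text{whenever }10r\leq d.
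\end{equation}
By \eqref{eq:bdry} we have $\omega(d)\leq Cd$, so iterating \eqref{eq:decay} gives $u(x)-u(x_0)\leq C|x-x_0|^\alpha$ for $|x-x_0|\leq d$. For $|x-x_0|>d$ this follows directly from \eqref{eq:bdry}. As $x_0$ is arbitrary, the claim implies the lemma.

To prove \eqref{eq:decay} we may assume that $\omega(10r)\geq Kr$. The function
\[
U(x)=1-\frac{u(x_0+rx)-u(x_0)}{\omega(10r)}
\]
is non-negative in $B_{10}$. By \eqref{eq:signs}, $\Delta U\leq2\diam(\W)/K$ in $\{|DU|>1/K\}$. Suppose that $\psi$ is smooth, and that $\Delta\psi$ and $|D\psi|$ are bounded below by a positive constant on $\{\psi>0\}$. If $K$ is large in terms of this constant, then $U-\psi$ has no negative local minimum. We apply this to two fixed barriers.

Since $u$ has no local minimum, the component of $\{U>1/2\}$ containing the origin is not contained in $B_1$. After a rotation, $U>1/2$ on a path $\gamma\subseteq\overline{B_1}$ from $0$ to $e_1$. Let $Q$ be the component of $\big((0,1)\times(-2,4)\big)\setminus\gamma$ which contains $(0,1)\times(1,4)$. The path crosses the rectangle, so $Q\subseteq\{x_2\geq-1\}$. The first barrier is
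\[
\psi_1=\tfrac12\big(e^{-4(x_2+1)}\sin(\pi x_1)-e^{-20}\big).
\]
It is at most $1/2$ on $\gamma$, and non-positive on the rest of $\p Q$. Hence $U\geq\psi_1$ in $Q$. In particular $U\geq c_1>0$ in $B_{1/4}(y)$, where $y=(1/2,2)$.

The second barrier is $\psi_2=\frac{c_1}4\big(|x-y|^{-1}-\frac15\big)$ in $B_5(y)\setminus B_{1/4}(y)$. It gives $U\geq c>0$ in $B_1\subseteq B_4(y)$, which proves \eqref{eq:decay}.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\eta\in(0,1]$, $z=u^\eta[a,b]$, and $\phi\in C^\infty_c((1,1+\eta))$ with $0\leq\phi\leq1$. If $\kappa$ is the curvature of $\p\W$, then
\[
\int_\W\phi(|Dz|)|D^2z|^2\leq4|\W|+4\int_{\p\W}|\kappa|.
\]
\end{lemma}

\begin{proof}
Let $\Phi(s)=\int_0^st\phi(t)\,dt\in[0,2]$, and let $\theta$ be the polar angle of $p\in\R^2$. The form $\Phi(|p|)\,d\theta$ is smooth, and its differential is $\phi(|p|)\,dp_1\wedge dp_2$.

Let $f\in C^\infty(\overline\W)$ vanish on $\p\W$. Its gradient is normal to $\p\W$. Wherever it is not zero, its angle therefore turns at the rate $|\kappa|$ along the boundary. By Stokes' theorem,
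\[
\Big|\int_\W\phi(|Df|)\det D^2f\Big|=\Big|\int_{\p\W}\Phi(|Df|)\,d\big(\theta(Df)\big)\Big|\leq2\int_{\p\W}|\kappa|.
\]
By approximation in $W^{2,3}(\W)$, the same bound holds for $z$. Where $\phi(|Dz|)\neq0$ we have $\Delta z=-2$ by \eqref{eq:signs}, and so $|D^2z|^2=(\Delta z)^2-2\det D^2z=4-2\det D^2z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sep}}

Let $\delta=\eta/7$ and $t_i=1+i\delta$. Take $\phi$ as in Lemma \ref{lem:energy}, with $\phi=1$ on $[t_1,t_6]$. By the two lemmas we may assume that $z_k\to z$ uniformly, and that $\mu_k=\phi(|Dz_k|)|D^2z_k|^2dx$ converges weakly to a finite measure $\mu$.

Fix $x_0\in\W$, which we take as the origin. Choose $R<\delta$ such that $\overline{B_R}\subseteq\W$ and $\mu(\overline{B_R}\setminus\{0\})<\delta^2/10$. Let $\rho\in(0,R/4)$. For all large $k$,
\begin{equation}\label{eq:small}
\mu_k(\overline{B_R}\setminus B_\rho)<\delta^2/10.
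\end{equation}

Consider the continuous map $V_k(x)=Dz_k(x)+x$ in $B_R$. On the open set $\{t_2<|V_k|<t_5\}$ we have $t_1<|Dz_k|<t_6$, so $\Delta z_k=-2$. There $DV_k=D^2z_k+I$ is symmetric and has zero trace. This means that $V_k$ is anti-holomorphic on that set, and
\[
|DV_k|^2=|D^2z_k|^2-2\leq\phi(|Dz_k|)|D^2z_k|^2.
\]

\textbf{1.} We select two circles. The function $T_k=\min(\max(|V_k|,t_2),t_5)$ satisfies $|DT_k|^2dx\leq\mu_k$. If its oscillation is at least $\delta$ on every circle $\p B_r$ with $r\in(s,2s)$, the Cauchy-Schwarz inequality gives
\[
\int_{B_{2s}\setminus B_s}|DT_k|^2\geq\int_s^{2s}\frac{\delta^2}{2\pi r}\,dr>\frac{\delta^2}{10}.
\]
By \eqref{eq:small}, the oscillation is therefore less than $\delta$ on two circles, of radii $\rho_k\in(\rho,2\rho)$ and $R_k\in(R/2,R)$. Each of them is either \emph{low}, meaning that $|V_k|<t_4$ on it, or \emph{high}, meaning that $|V_k|>t_3$ on it.

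We use the following observation in the next two steps. Let $A\Subset B_R$ be open, and let $\cR$ be one of the rings $\{t_2<|p|<t_3\}$ and $\{t_4<|p|<t_5\}$. Suppose that $V_k(\p A)\cap\cR=\emptyset$, and set $A'=A\cap V_k^{-1}(\cR)$. Then $V_k:A'\to\cR$ is proper. In particular, it is not constant on any component of $A'$. Being anti-holomorphic, it is an open map, and each value has finitely many preimages, all of negative index.

\textbf{2.} Suppose that one of the circles is low. Let $A$ be the disc it bounds, and let $\cR=\{t_4<|p|<t_5\}$. For $p\in\cR$ we have $|V_k|<|p|$ on $\p A$, so $\deg(V_k,A,p)=0$. Since all indices are negative, $p$ has no preimage in $A$. As $A$ is connected, $|V_k|\leq t_4$ in $A$. Hence
\begin{equation}\label{eq:low}
|Dz_k|\leq t_5<1+\eta\quad\text{in }B_\rho.
\end{equation}

\textbf{3.} Suppose that both circles are high. Let $A$ be the annulus between them, and let $\cR=\{t_2<|p|<t_3\}$. The set $V_k(A')$ is open and relatively closed in $\cR$. If it were not empty it would be all of $\cR$, and then
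\[
2\pi\delta\leq|\cR|\leq\int_{A'}|\det DV_k|\leq\mu_k(A),
\]
against \eqref{eq:small}. As $A$ is connected, $|V_k|\geq t_3$ in $A$. Hence
\begin{equation}\label{eq:high}
|Dz_k|\geq t_2>1\quad\text{in }B_{R/2}\setminus B_{2\rho}.
\end{equation}

\textbf{4.} If for some $\rho$ the bound \eqref{eq:low} holds for infinitely many $k$, we have the first alternative. Otherwise, for every $\rho$ the bound \eqref{eq:high} holds for all large $k$. By \eqref{eq:signs}, $Lz_k\leq0$ in $B_{R/2}\setminus\overline{B_{2\rho}}$ for these $k$. Lemma \ref{lem:grad} and the arbitrariness of $\rho$ give $Hz\leq\eta$ a.e. in $B_{R/2}\cap\{a_k\to\infty\}$.

Moreover, the continuous function $z+|x|^2/2$ is sub-harmonic in $B_{R/2}\setminus\{0\}$. A point is removable, so it is sub-harmonic in $B_{R/2}$. Bounded sub-harmonic functions belong to $H^1_{loc}$, and the second alternative holds in $B_{R/4}$.\qed

\section{Well-posedness for measurable sets}\label{sec:main}

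\begin{theorem}\label{thm:main}
Let $\W\subseteq\R^2$ be a bounded domain with smooth boundary, and let $E\subseteq\W$ be measurable. Then $\underline u_E=\overline u_E$. The common value $u_E$ has the following properties:
\begin{enumerate}
\item $u[a_k,b_k]\to u_E$ uniformly for every admissible sequence. In particular, $u^\e_E\to u_E$ uniformly as $\e\to0$.
\item $u_E$ is a viscosity solution, it vanishes on $\p\W$, and $\|u_E\|_{C^{0,\alpha}(\overline\W)}\leq C$, with $\alpha$ and $C$ independent of $E$.
\item If $E_k\subseteq E$ are measurable and $|E\setminus E_k|\to0$, then $u_{E_k}\to u_E$ uniformly.
\end{enumerate}
\end{theorem}

The main point is that every limit of penalized solutions lies below $\underline u_E$. Theorem \ref{thm:sep} provides the necessary lower functions, although only locally. In its first alternative they come from the approximations $z_k$, and in the second from the limit $z$. The maximum principle then makes the conclusion global.

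To localize we use a fixed perturbation. Given $s\in(0,1)$ and a function $w$ on a disc $B_r(x_0)$ with $r\leq1$, let $w^s=sw-\frac{1-s}4|x-x_0|^2$. Then
\begin{equation}\label{eq:pert}
Hw^s\leq sHw-\tfrac{1-s}2,\qquad Lw^s=sLw-\tfrac{1-s}2.
\end{equation}

\begin{proof}
\textbf{1.} Fix an integer $j\geq1$. By monotonicity and Lemma \ref{lem:holder}, both $u[t\one_E,j\one_E]$ and $u[j\one_E,t\one_E]$ converge uniformly as $t\to\infty$. The first family satisfies $Lu\leq j\one_E$, and the second satisfies $Lu\geq-j|Du|\one_E$. By Lemma \ref{lem:grad}, the first limit is a lower function and the second is an upper function. So we can choose $t_j\geq j$ with
\begin{equation}\label{eq:diag}
v_j:=u[t_j\one_E,j\one_E]\leq\underline u_E+1/j,\qquad u[j\one_E,t_j\one_E]\geq\overline u_E-1/j.
\end{equation}
A subsequence of $v_j$ converges uniformly to some $v\leq\underline u_E$.

\textbf{2.} Let $(a_k,b_k)$ be admissible, and suppose that $u[a_k,b_k]\to u$ uniformly. We will show that $u\leq v$.

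Fix $\eta\in(0,1]$, and let $z_k$ and $z$ be given by Theorem \ref{thm:sep}. Monotonicity in $\eta$ gives $u\leq z$. Put $\tilde z=z/(1+\eta)$. In each disc $B$ provided by that theorem, $\tilde z$ is a uniform limit of lower functions for $E$ in $B$. Indeed, in the second alternative $\tilde z$ is itself a lower function. In the first one, $z_k/(1+\eta)$ is a lower function for infinitely many $k$, because $Lz_k\leq\|b_k\|_{L^\infty}\one_E$.

\textbf{3.} Let $s\in(0,1)$, and suppose that $s\tilde z-v$ has a positive maximum $m$. It is attained at some $x_0\in\W$. Let $B=B_r(x_0)$ be as in the previous step, with $r\leq1$, and let $w$ be a lower function in $B$, with $Lw\leq C\one_E$. By \eqref{eq:pert},
\[
\cP_{t_j\one_E,j\one_E}w^s\leq\big(C-j\tfrac{1-s}2\big)\one_E\leq0\quad\text{in }B
\]
for all large $j$. By Lemma \ref{lem:pen}, $(w^s-v_j)(x_0)\leq\max_{\p B}(w^s-v_j)$. We let first $j\to\infty$, and then $w\to\tilde z$. This gives $m\leq m-\frac{1-s}4r^2$, a contradiction.

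Hence $su\leq(1+\eta)v$. Letting $s\to1$ and $\eta\to0$, we obtain $u\leq v\leq\underline u_E$.

\textbf{4.} Lemma \ref{lem:easy} gives the opposite inequality $u\geq\underline u_E$. By the compactness from Lemma \ref{lem:holder}, $u[a_k,b_k]\to\underline u_E$ uniformly for every admissible sequence. We apply this to the second sequence in \eqref{eq:diag} and get $\overline u_E\leq\underline u_E$. With \eqref{eq:chain}, this proves the equality and (1). Property (2) follows from Section \ref{sec:viscosity} and Lemma \ref{lem:holder}.

For (3), by passing to subsequences we may assume that $\one_{E_k}\to\one_E$ almost everywhere. Applying (1) to $E_k$, we find $\tau_k\geq k$ such that $a_k=\tau_k\one_{E_k}$ satisfies $|u[a_k,a_k]-u_{E_k}|\leq1/k$. The sequence $(a_k,a_k)$ is admissible for $E$, so we conclude by (1).
\end{proof}

We can now optimize over the regions.

\begin{corollary}\label{cor:game}
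Let $u^+$ and $u^-$ be the viscosity solutions of $\min(Hu,Lu)=0$ and $\max(Hu,Lu)=0$ in $\W$, respectively, with zero boundary values. Then
\[
u^+=\sup_Eu_E,\qquad u^-=\inf_Eu_E,
\]
where $E$ ranges over the measurable subsets of $\W$. Each of $u^\pm$ is a uniform limit of solutions $u_E$ with $E\Subset\W$ open and smooth.
\end{corollary}

\begin{proof}
For constant $t>0$, the functions $w_t=u[0,t]$ and $v_t=u[t,0]$ are classical solutions of $Lw_t=t(Hw_t)_-$ and $Lv_t=-t(Hv_t)_+$. They are monotone in $t$, and they converge uniformly by Lemma \ref{lem:holder}. By stability the limits solve the two problems, whose solutions are unique by strict comparison. Thus $w_t\to u^+$ and $v_t\to u^-$. Since $v_t\leq u[t\one_E,t\one_E]\leq w_t$, we get $u^-\leq u_E\leq u^+$ for every $E$.

On the other hand, $w_t$ is a lower function for the open set $E=\{Hw_t<0\}$, so $u_E\geq w_t$ for this set. Likewise, $v_t$ is an upper function for $E=\{Hv_t>0\}$, so $u_E\leq v_t$ for that one. By Theorem \ref{thm:main}(3), these sets can be replaced by smooth subsets with an arbitrarily small error.
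\end{proof}

\section{Comparison principle}\label{sec:comp}

We say that the interface $\Gamma$ is \emph{continuous} if near each of its points, after a rotation, $\W_E=\{x_2<g(x_1)\}$ and $\W_B=\{x_2>g(x_1)\}$ for some continuous function $g$. Nothing is required about the way in which $\Gamma$ approaches $\p\W$.

\begin{theorem}\label{thm:comp}
Let $n=2$ and let $\Gamma$ be continuous. Let $w$ be a viscosity sub-solution and $v$ a viscosity super-solution, respectively upper and lower semi-continuous in $\overline\W$. Then
\[
w\leq0\leq v\text{ on }\p\W\qquad\Rightarrow\qquad w\leq v\text{ in }\W.
\]
In particular, $u_E$ is the only viscosity solution in $C(\overline\W)$ which vanishes on $\p\W$.
\end{theorem}

We first bound $w$ from above by a limit $z$ of penalized solutions. Near each point, Theorem \ref{thm:sep} says that $z$ satisfies one of the two inequalities on both sides of $\Gamma$. A translation then takes care of the other inequality, and produces test functions for $v$.

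\begin{proof}
\textbf{1.} Consider the open subsets of $\W$
\[
I_k=\{\dist(\cdot,\R^2\setminus\W_E)>1/k\},\qquad O_k=\{\dist(\cdot,\W_E\cup\Gamma)<1/k\}.
\]
Let $Y_k$ be the uniform limit of $y_t=u[k\one_{I_k},t\one_{O_k}]$ as $t\to\infty$. Clearly $LY_k\geq0$ in $\W\setminus\overline{I_k}$, which contains $\W_B\cup\Gamma$.

We also have $HY_k\geq0$ in $O_k$ in the viscosity sense. Otherwise a test function $\varphi$ with $H\varphi<0$ touches $Y_k$ strictly from below at a point of $O_k$. Then $y_t-\varphi$ has local minima at points $x_t$ converging to that point. Near $x_t$ the equation is $Ly_t=-tHy_t$, and it holds classically. So $L\varphi(x_t)\geq-tH\varphi(x_t)\to\infty$, which is absurd.

Near each point of $\W$, the functions $w$ and $Y_k$ are therefore a sub-solution and a super-solution for the same operator. It is $H$ at the points of $\W_E$, $L$ at those of $\W_B$, and $\min(H,L)$ at those of $\Gamma$. Strict comparison gives $sw\leq Y_k$ for all $s\in(0,1)$, and so $w\leq Y_k$.

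Let $a_k=k\one_{I_k}$ and $b_k=t_k\one_{O_k}$, with $t_k$ so large that $u[a_k,b_k]\geq w-1/k$. Fix $\eta\in(0,1]$, let $z$ be given by Theorem \ref{thm:sep}, and put $\tilde z=z/(1+\eta)$. Then $w\leq z$. Both alternatives give $H\tilde z\leq0$ a.e. in $\W_E$. On compact subsets of $\W_B$ the weights eventually vanish, so $L\tilde z\leq0$ in $\W_B$.

\textbf{2.} We claim that on a closed disc around each $x_0\in\W$, the function $\tilde z$ is a uniform limit of smooth functions $\varphi$ with
\begin{equation}\label{eq:smooth}
H\varphi\leq0\text{ on }\W_E\cup\Gamma,\qquad L\varphi\leq0\text{ on }\W_B\cup\Gamma.
\end{equation}
Mollification preserves both inequalities, which settles the case $x_0\notin\Gamma$.

Let $x_0\in\Gamma$. We use the coordinates in which $\Gamma$ is a graph, and work on a closed disc smaller than the disc $B$ from Theorem \ref{thm:sep}. In the first alternative, $H\tilde z\leq0$ a.e. in $B$. For small $h>0$, the translate $\tilde z(\cdot+he_2)$ keeps this property, and it satisfies the inequality for $L$ in a neighborhood of $\W_B\cup\Gamma$. In the second alternative, $L\tilde z\leq0$ in $B$. The translate $\tilde z(\cdot-he_2)$ keeps this property, and it satisfies the inequality for $H$ in a neighborhood of $\W_E\cup\Gamma$. In both cases a sufficiently fine mollification of the translate satisfies \eqref{eq:smooth}.

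\textbf{3.} Let $s\in(0,1)$, and suppose that $s\tilde z-v$ has a positive maximum, at $x_0\in\W$. Take a disc as in the previous step, of radius at most one. If $\varphi$ is close enough to $\tilde z$, then $\varphi^s-v$ attains its maximum over the disc at an interior point. By \eqref{eq:pert}, the function $\varphi^s$ satisfies \eqref{eq:smooth} with strict inequalities. This contradicts that $v$ is a super-solution. Hence $sw\leq sz\leq(1+\eta)v$, and we let $s\to1$ and $\eta\to0$.
\end{proof}

\section{Failure in higher dimensions}\label{sec:counter}

\begin{theorem}\label{thm:counter}
For every $n\geq3$ there are a ball $\W=B_R\subseteq\R^n$ with $R>2$, and an open set $E\subseteq\W$ with $|\p E|=0$, such that
\[
\limsup_{\e\to0}u^\e_E\geq\liminf_{\e\to0}u^\e_E+3\quad\text{in }B_1.
\]
In particular, $\underline u_E<\overline u_E$ in $B_1$.
\end{theorem}

We first describe a periodic road. Lemma \ref{lem:fast} shows that it can be traveled at a cost of at most $c$ per unit length. Lemma \ref{lem:slow} shows that adding a set of arbitrarily small measure raises the cost to at least $c'>c$. The theorem follows by superposing infinitely many copies. In this section, periodic means invariant under the translation by $3e_1$, and $\rho$ is the distance to the $x_1$-axis.

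\subsection{The road}

Consider the harmonic polynomial and the ellipsoid
\[
h(x)=\tfrac12\big(x_1^2+\dots+x_{n-1}^2-(n-1)x_n^2\big),\qquad G=\{|Dh|<1\}.
\]
Let $\nu$ be the exterior normal of $G$, and let $\Sigma=\{y\in\p G\ |\ Dh\cdot\nu\leq1/2\}$. The entrance of our cell is $x^-=-e_1\in\p G\setminus\Sigma$, and its exit is $x^+=2e_1$. Since $G$ is strictly convex and $|Dh|<1$ inside it,
\[
4\delta:=\min_{y\in\Sigma}\big(|y-x^-|+h(y)-h(x^-)\big)>0.
\]

Choose distinct $y_1,\dots,y_m\in\Sigma$ such that each point of $\Sigma$ is joined to one of them by a path in $\p G$ of length at most $\delta/2$. Join each $y_j$ to $x^+$ by a simple polygonal arc $\gamma_j$. Apart from their endpoints, we take these arcs pairwise disjoint and contained in $\{-1<x_1<2\}\setminus\overline G$. By lengthening them we can arrange that, for some $\ell>0$,
\[
\operatorname{length}(\gamma_j)=\ell+h(y_j)-h(x^-)\qquad\text{for all }j.
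\]

The cell is $S_0=\overline G\cup\gamma_1\cup\dots\cup\gamma_m$, and the road is $S=S_0+3\mathbb Ze_1$. Consecutive cells meet at exactly one point. Every path in $S_0$ from $x^-$ to $x^+$ has length at least $\ell+4\delta$. We set
\[
c=(\ell+2\delta)/3,\qquad c'=(\ell+3\delta)/3.
\]

Finally, we choose $\theta\in(0,1)$ close to one, and then $r_0>0$ small, so that $\varphi=\theta^{-2}h-r_0|x|^2$ satisfies
\[
|\varphi-h|\leq\delta/2\text{ in }\overline G,\qquad|D\varphi|>1\text{ in }\overline G\setminus\theta G,\qquad D\varphi\cdot\nu>0\text{ on }\p G\setminus\Sigma.
\]
The ellipsoid $\theta G$ will be the Brownian chamber.

\begin{lemma}\label{lem:fast}
Let $U$ be bounded and upper semi-continuous near $S_0$. Assume that, in the viscosity sense, $|DU|\leq1$ in an open set containing $S_0\setminus\theta\overline G$, that $-\frac12\Delta U\leq r_0$ in $\theta G$, and that $\min(|DU|-1,-\frac12\Delta U-r_0)\leq0$ on $\p(\theta G)$. Then
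\[
U(x^-)\leq U(x^+)+3c.
\]
\end{lemma}

\begin{proof}
Let $y$ be a maximum point of $U-\varphi$ over $\overline G$. We have $-\frac12\Delta\varphi=nr_0>r_0$, and $|D\varphi|>1$ outside $\theta G$. Hence $y\notin G$.

The function $U$ is locally $1$-Lipschitz in the open set where $|DU|\leq1$. If $y\in\p G\setminus\Sigma$, moving from $y$ in the direction $-D\varphi(y)$ enters $G$ and increases $U-\varphi$. Therefore $y\in\Sigma$.

Both $U$ and $h$ are $1$-Lipschitz along paths in $\p G$. For a suitable $j$ we get
\[
(U-h)(x^-)\leq(U-h)(y)+\delta\leq(U-h)(y_j)+2\delta.
\]
Along $\gamma_j$ we obtain $U(y_j)\leq U(x^+)+\ell+h(y_j)-h(x^-)$. The two inequalities give the result.
\end{proof}

\subsection{Adding thin walls}

\begin{lemma}\label{lem:slow}
There are a periodic open set $O\supseteq S$, with $|\p O|=0$ and $\sup_O\rho<\infty$, and constants $C_0,\tau>0$ with the following property. Let $F=O\setminus(\theta\overline G+3\mathbb Ze_1)$. For every small $\sigma>0$ there are a periodic open set $F_\sigma$ and a periodic Lipschitz function $\chi_\sigma$ on $\R^n$ such that:
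\begin{enumerate}
\item $F\subseteq F_\sigma\subseteq O$, $|\p F_\sigma|=0$, and the measure of $F_\sigma\setminus F$ in one period tends to zero with $\sigma$.
\item $|D\chi_\sigma-c'e_1|\leq1-\tau$ in $O$, and $-\Delta\chi_\sigma\leq C_\sigma\one_{F_\sigma}$ in $\R^n$ for some constant $C_\sigma$.
\item $|\chi_\sigma|\leq C_0(1+\rho)^{1/2}$ and $|D\chi_\sigma|\leq C_0(1+\rho)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} We start near $S$. Let $d_t$ be the intrinsic distance from $x^-$ in the open $t$-neighborhood of $S_0$. By the Arzel\`a-Ascoli theorem and the lower semi-continuity of length, $d_t(x^+)>3c'$ for some small $t$. We compose $d_t$ with a real function of Lipschitz constant less than one, to get a function $f$ which equals $0$ near $x^-$ and $-3c'$ near $x^+$.

The functions $f(x-3ie_1)-3ic'$, $i\in\mathbb Z$, agree near the points where the cells meet. So they define a single function in a smaller neighborhood of $S$. We mollify it and add $c'x_1$. The result is a smooth periodic function $\chi_0$ on the closure of a periodic open set $N\supseteq S$ with $\sup_N\rho<\infty$, and $|D\chi_0-c'e_1|\leq1-2\tau$ for some $\tau>0$.

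\textbf{2.} We extend it to $\R^n$. Take a cylinder $Z=\{\rho<\rho_0\}\supseteq\overline N$. The set $S$ consists of disjoint ellipsoids and polygonal arcs. \emph{Since $n\geq3$, the set $Z\setminus S$ is connected.} Let $S^t$ be the closed $t$-neighborhood of $S$. By compactness and periodicity we can fix $t$ so small that $S^t\subseteq N$, and that every point of $\p N$ is joined to $\p Z$ by a path avoiding $S^t$.

Let $\psi$ be the periodic harmonic function in $Z\setminus S^t$ with $\psi=1$ on $\p Z$ and $\psi=0$ on $S^t$. It is continuous because $Z\setminus S^t$ satisfies an exterior ball condition, and $\inf_{\p N}\psi>0$. Outside $Z$ we set $\psi=1+M(\sqrt\rho-\sqrt{\rho_0})$. The function $\sqrt\rho$ is sub-harmonic for $n\geq3$. Hence $\psi$ is sub-harmonic in $\R^n$ if $M$ is large.

Choose $A,A'>0$ such that $\Psi=A\psi-A'$ satisfies $\Psi<\chi_0$ on $S^t$ and $\Psi>\chi_0$ on $\p N$. After a small change of $A'$, the set $\{\Psi=\chi_0\}$ has measure zero. Let
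\[
O=\{x\in N\ |\ \chi_0>\Psi\},\qquad\chi=\begin{cases}\max(\chi_0,\Psi)\text{ in }N,\\ \Psi\text{ in }\R^n\setminus N.\end{cases}
\]
Then $-\Delta\chi$ is bounded above, and it is non-positive outside $\overline O$. As $|\p O|=0$, we get $-\Delta\chi\leq C\one_O$. The function $\chi$ satisfies the bounds in (3), because $\Psi$ is only used at a positive distance from $S^t$.

\textbf{3.} It remains to concentrate the Laplacian in the chambers on a small set. Take $\zeta\in C^\infty_c(G)$ with $\zeta=1$ near $\theta\overline G$. Let $g$ be the piecewise affine interpolant of $\chi_0$ on a fine regular triangulation, and let $g_\sigma$ be its mollification at scale $\sigma$. We set
\[
\chi_\sigma=\chi_0+\zeta(g_\sigma-\chi_0)\quad\text{in }G,
\]
repeat this periodically, and keep $\chi_\sigma=\chi$ elsewhere. We fix the triangulation so fine that $|D\chi_\sigma-D\chi|\leq\tau$ for all small $\sigma$.

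Near $\theta\overline G$, the function $\chi_\sigma$ is locally affine outside the $\sigma$-neighborhood of the faces of the triangulation. We obtain $F_\sigma$ by adding to $F$ the intersection of this neighborhood with $G$, together with its periodic copies. Properties (1), (2), and (3) follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Let $R_0=2+(n+1)c'+4C_0$. Since $c'>c$, we can choose $R$ such that
\begin{equation}\label{eq:R}
c'(R-2R_0)\geq cR+11.
\end{equation}
Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, with $\vartheta=0$ on $[0,R_0]$, $\vartheta=1$ on $[2R_0,\infty)$, and $0\leq\vartheta'\leq2/R_0$.

Take distinct unit vectors $\xi_k$ converging to a vector outside the sequence. Take smooth $0$-homogeneous functions $\zeta_k:\R^n\setminus\{0\}\to[0,1]$ with pairwise disjoint supports, such that $\zeta_k$ is supported in $\{x\cdot\xi_k>0\}$ and equals one near $\xi_k$. Let $T_k$ be a rotation with $T_k\xi_k=e_1$. For a scale $r_k\leq r_0$ to be chosen, and a periodic set $A$, we write
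\[
A^{(k)}=\{x\in\W\setminus\overline{B_1}\ |\ x\cdot\xi_k>0,\ T_kx/r_k\in A\}.
\]
We always take $r_k$ so small that $\zeta_k=1$ near $O^{(k)}$. With parameters $\sigma_k$ also to be chosen, we define an increasing sequence of open sets by
\[
E_0=B_2,\qquad E_k'=E_{k-1}\cup F^{(k)},\qquad E_k=E_{k-1}\cup F_{\sigma_k}^{(k)}.
\]

\textbf{1.} We claim that, if $r_k$ is small enough,
\begin{equation}\label{eq:down}
\limsup_{\e\to0}\max_{\overline{B_1}}u^\e_{E_k'}\leq cR+5.
\end{equation}
Let $u^*$ be the upper relaxed limit of $u^\e_{E'_k}$, which is a viscosity sub-solution. Consider the cells of the $k$-th road which lie in $\W\setminus\overline{B_2}$. They are consecutive, there are at most $R/(3r_k)$ of them, and their chambers do not meet $E_k'$. On each of them, Lemma \ref{lem:fast} applies to the rescaled function $u^*(r_kT_k^{-1}\,\cdot)/r_k$. So $u^*$ drops by at most $3cr_k$ from the entrance of a cell to its exit.

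The last exit is within $Cr_k$ of $\p\W$, so $u^*\leq1$ there by \eqref{eq:bdry}. The first entrance is joined to $B_2$ along the arcs and the boundaries of the ellipsoids of a bounded number of cells. Hence it is joined to any point of $\overline{B_1}$ by a path in $E'_k$ of length at most $3+Cr_k\leq4$. As $u^*$ is locally $1$-Lipschitz in $E'_k$, this proves \eqref{eq:down}.

\textbf{2.} We claim that, if each $r_j$ is below a threshold which does not depend on $k$ or on the parameters $\sigma_i$, then
\begin{equation}\label{eq:up}
\liminf_{\e\to0}\min_{\overline{B_1}}u^\e_{E_k}\geq cR+10.
\end{equation}
Let $\chi^j(x)=r_j\chi_{\sigma_j}(T_jx/r_j)$ and
\[
w(x)=c'\int_{|x|}^R\vartheta(t)\,dt-1+\vartheta(|x|)\sum_{j=1}^k\zeta_j(x)\chi^j(x).
\]
By Lemma \ref{lem:slow}(3), $|D\chi^j|\leq C_0$. By the same bounds, as $r_j\to0$ we have $\chi^j\to0$ uniformly in $\W$, and $D\chi^j\to0$ uniformly on $\{|x|\geq1\}\cap\operatorname{supp}D\zeta_j$. The terms of the sum have disjoint supports, so their errors do not accumulate. With $o(1)$ denoting these errors, Lemma \ref{lem:slow}(2) gives
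\[
-\Delta w\leq\frac{(n+1)c'+4C_0}{R_0}+o(1)+C\one_{E_k}\leq2+C\one_{E_k}.
\]
On $O^{(j)}$ we have $x/|x|=\xi_j+o(1)$, and so
\[
|Dw|\leq\vartheta\,|D\chi^j-c'\xi_j|+o(1)\leq1-\tau+o(1)\leq1.
\]
Moreover, $w\leq0$ on $\p\W$. In $B_2$ the function $w$ is a constant, which is at least $cR+10$ by \eqref{eq:R}. Thus $w$ is a lower function for $E_k$, and \eqref{eq:up} follows from Lemma \ref{lem:easy}.

\textbf{3.} We choose the parameters in the order $r_1,\e_1',\sigma_1,\e_1,r_2,\dots$, with $r_k<1/k$. Once $r_k$ is fixed, \eqref{eq:down} gives $\e'_k<1/k$ such that the first inequality below holds. Once $\sigma_k$ is fixed, \eqref{eq:up} gives $\e_k<1/k$ such that the second one holds:
\[
u^{\e'_k}_{E'_k}<cR+6\ \text{ on }\overline{B_1},\qquad u^{\e_k}_{E_k}>cR+9\ \text{ on }\overline{B_1}.
\]
By the last statement of Lemma \ref{lem:pen}, each of these inequalities persists when the set is enlarged by a set whose measure is below some positive threshold.

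The measure of $E'_k\setminus E_{k-1}$ tends to zero with $r_k$, and that of $E_k\setminus E'_k$ tends to zero with $\sigma_k$. We make each of them smaller than $2^{-k-1}$ times all the thresholds found before it. Then $E=\bigcup_kE_k$ satisfies
\[
u_E^{\e'_k}<cR+6\quad\text{and}\quad u_E^{\e_k}>cR+9\quad\text{on }\overline{B_1},\text{ for every }k.
\]
Finally, $\p E$ is contained in the union of the boundaries of the sets $E_k$ and the ray through $\lim\xi_k$, so it has measure zero.\qed

\end{document}
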